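\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\title[Graded multicontractions and weights on the unit ball]{Essential normality of graded multicontractions and plurisubharmonic weights on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\CC{{\mathcal C}}
\def\HH{{\mathcal H}}
\def\MM{{\mathcal M}}
\def\OO{{\mathcal O}}
\def\PP{{\mathcal P}}
\def\Sch{{\mathcal S}}
\def\BBB{{\mathbb B}}
\def\CCC{{\mathbb C}}
\def\EEE{{\mathbb E}}
\def\PPP{{\mathbb P}}
\def\SSS{{\mathbb S}}
\def\1{{\mathbf 1}}
\def\<{\langle}
\def\>{\rangle}
\def\db{\bar\partial}
\def\eps{\varepsilon}
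\def\pp{{\mathfrak p}}
\def\sss{{\mathfrak s}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
An \emph{admissible weight} on the unit ball of $\CCC^n$ is a function $e^{-\varphi}$, where $\varphi$ is smooth, circular, plurisubharmonic and of logarithmic growth. The corresponding Bergman module is always $p$-essentially normal for $p>n$. We determine the graded submodules for which the Arveson--Douglas essential normality theorem holds with every admissible weight: they are those whose quotient is locally free outside finitely many lines. For any other submodule there is a weight for which neither the submodule nor the quotient is even Fredholm. We also show that essential normality fails for a monomial ideal in the unweighted Bergman space of a strongly pseudoconvex Lipschitz domain.
\end{abstract}

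\maketitle

\section{Introduction}

Let $T=(T_1,\dots,T_n)$ be a commuting \emph{multicontraction}, that is, a commuting tuple of Hilbert space operators with $\sum T_iT_i^*\le\1$. It is \emph{essentially normal} if all commutators $[T_i^*,T_j]$ are compact, and \emph{$p$-essentially normal} if they belong to the Schatten class $\Sch_p$. The pure commuting multicontractions are the quotients of the multishift~\cite{Ar1}. Their characteristic function behaves well under automorphisms of the ball and detects the right spectrum inside the ball, as shown by Benhida and Timotin in~\cite{BT}, which is our starting point.

The central question about the corresponding theory modulo compact operators has been the conjecture of Arveson and Douglas that graded submodules and quotients of the multishift of finite multiplicity are essentially normal, and hence Fredholm~\cite{Ar2,Ar3}. After many partial results, among them~\cite{GW,EE}, it has recently been proved by Bruce and Dor-On~\cite{BD} and by Ding, Fang and Tang~\cite{DFT1}; the ungraded case is treated in~\cite{DFT2}. The problem was also posed in a wider form, in which the multishift is replaced by an essentially normal graded completion of the polynomials; see~\cite[Section~10]{Ar4} and~\cite{Do,DS}. In this form it asks how much of the phenomenon depends on the special norm that is used.

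This note gives a complete answer for Bergman spaces of the ball with circular plurisubharmonic weights of logarithmic growth. These have the same Schatten class properties as the multishift. Nevertheless, \emph{a nonzero homogeneous ideal is essentially normal in all of them if and only if its zero set has dimension at most one.} Every other ideal, even that of a hyperplane in $\CCC^3$, fails to be Fredholm for a suitable weight.

Section~2 contains the notations, and in Section~3 we introduce the weights. The positive half of the result is proved in Section~4. Section~5, which is independent of the later ones, exhibits the obstruction in an explicit unweighted example, on a strongly pseudoconvex domain with Lipschitz boundary. The main construction is carried out in Section~6. It leads in Section~7 to the general result, Theorem~\ref{th:main}, which covers submodules of any finite multiplicity.

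The closest predecessor of our positive result is the theorem of Guo and Wang~\cite{GW} on zero sets of dimension one, for the multishift. The results of~\cite{BD,DFT1,DFT2} are not used below. Other borrowed ideas are pointed out where they occur.

\section{Preliminaries and notations}

Let $n\ge2$. We denote by $\BBB^n$ the unit ball of $\CCC^n$, by $\SSS$ the unit sphere, and by $\sigma$ its normalized measure. We put $\PP=\CCC[z_1,\dots,z_n]$, and call a homogeneous polynomial a \emph{form}. Points of $\PPP^{n-1}$ are represented by unit vectors, so that the modulus of a form is a function on $\PPP^{n-1}$. The letters $c,C$ denote positive constants that may change from line to line.

Let $I=\bigoplus_k I_k\subset\PP^d$ be a graded submodule, $I_k$ being its part of degree $k$. Put $I(z)=\{f(z):f\in I\}\subset\CCC^d$ and $\varrho=\max_z\dim I(z)$. The \emph{singular set} of $I$ is
\[
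X(I)=\{[z]\in\PPP^{n-1}:\dim I(z)<\varrho\}.
\]
It is the proper algebraic subset of $\PPP^{n-1}$ on which the sheaf associated with $\PP^d/I$ is not locally free. For a nonzero ideal it is the projective zero set.

All our Hilbert spaces are closures of $\PP^d$ in a space $L^2(\mu)\otimes\CCC^d$, where $\mu$ is a finite measure on $\BBB^n$, invariant under $z\mapsto e^{i\theta}z$. We denote by $Z=(Z_1,\dots,Z_n)$ the tuple of multiplications by the coordinates, by $\MM$ the closure of $I$, by $R$ the restriction of $Z$ to $\MM$, and by $T$ its compression to $\MM^\perp$. The letter $R$ also denotes the row operator $\MM^n\to\MM$. If $H_i:\MM\to L^2(\mu)\otimes\CCC^d$ is given by $H_if=(\1-P_\MM)\bar z_if$, then
\begin{equation}\label{eq:hankel}
[R_j^*,R_i]=H_i^*H_j.
\end{equation}
By the invariance of $\mu$, the spaces $I_k$ are mutually orthogonal, and so are their images under $H_i$. Thus $R$ is essentially normal iff $\|H_i|I_k\|\to0$ for all $i$.

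A commuting tuple is \emph{Fredholm} if its Koszul complex has finite dimensional homology. Its row operator then has closed range.

We will use the following form of H\"ormander's estimate~\cite[Lemma~4.4.1]{Ho}. It is stated there for $\psi$ of class $C^2$; the extension to continuous $\psi$ is by regularization, as in the proof of~\cite[Theorem~4.4.2]{Ho}.

\begin{thma}
Let $\Omega\subset\CCC^n$ be pseudoconvex, and let $\psi$ and $w>0$ be continuous functions on $\Omega$ with $i\partial\db\psi\ge w^{-1}i\partial\db|z|^2$. If $q\ge1$ and $\alpha$ is a $\db$-closed $(0,q)$-form in $L^2(e^{-\psi})$, then there is a solution of $\db v=\alpha$ with
\[
\int_\Omega|v|^2e^{-\psi}\le2\int_\Omega|\alpha|^2we^{-\psi},
\]
provided that the right hand side is finite.
\end{thma}

If $\psi$ is smooth, then the solution of minimal norm is smooth on every open set on which $\alpha$ is smooth, by interior elliptic regularity.

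\section{Admissible weights}

Put $\delta(z)=1-|z|^2$ and $\delta_k=\delta+1/k$.

\begin{definition}
A smooth plurisubharmonic function $\varphi$ on $\BBB^n$ is \emph{admissible} if $\varphi(e^{i\theta}z)=\varphi(z)$ and $0\le\varphi\le C_\varphi(1+\log(1/\delta))$ for some constant $C_\varphi$. We denote by $\HH_\varphi$ the space of holomorphic functions on $\BBB^n$ with
\[
\|f\|_\varphi^2=\int_{\BBB^n}|f|^2e^{-\varphi}<\infty .
\]
\end{definition}

The standard weights $\delta^a$, $a\ge0$, are of this type, and every admissible weight lies, up to constants, between two standard ones. By circular symmetry the polynomials are dense in $\HH_\varphi$.

\begin{lemma}\label{le:mass}
Let $\varphi$ be admissible and $a\ge0$. For large $k$ and all forms $f$ of degree~$k$,
\[
\int_{\BBB^n}|f|^2|z|^{-a}\delta_k^2e^{-\varphi}\le C\Big(\frac{\log k}{k}\Big)^2\|f\|_\varphi^2 .
\]
\end{lemma}

\begin{proof}
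We argue on each radius $z=\rho\zeta$, $\zeta\in\SSS$. The measure $\rho^{2k+2n-1}e^{-\varphi}\,d\rho$ has mass at least $ck^{-C_\varphi-1}$. Put $\eta=(2C_\varphi+6)k^{-1}\log k$. Where $\delta\le\eta$ we have $|z|^{-a}\delta_k^2\le C\eta^2$. Where $\delta\ge\eta$ we have $\rho^{2k+2n-1-a}\le\rho^k\le k^{-C_\varphi-3}$.
\end{proof}

\begin{proposition}\label{pr:ambient}
If $\varphi$ is admissible, then $Z$ is a pure multicontraction on $\HH_\varphi$. The operators $\1-\sum Z_i^*Z_i$ and $[Z_j^*,Z_i]$ have norm $O(k^{-1}\log^2k)$ on the forms of degree $k$. In particular, they belong to $\Sch_p$ for all $p>n$.
\end{proposition}

\begin{proof}
Apply~\eqref{eq:hankel} with $I=\PP$. It gives $\sum Z_iZ_i^*\le\sum Z_i^*Z_i\le\1$, and $Z$ is pure since it raises the degree. The operator $\1-\sum Z_i^*Z_i$ is the compression of multiplication by $\delta$, so it is estimated by Lemma~\ref{le:mass}.

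Let $f$ be a form of degree $k$. Theorem~A, with $\psi=\varphi-\log\delta_k$ and $w=\delta_k$, gives a solution of $\db v=f\,d\bar z_i$ with
\[
k^{-1}\|v\|^2_\varphi\le\int|v|^2\delta_ke^{-\varphi}\le2\int|f|^2\delta_k^2e^{-\varphi}.
\]
Since $\bar z_if-v\in\HH_\varphi$, Lemma~\ref{le:mass} yields $\|H_if\|_\varphi^2\le Ck^{-1}\log^2k\,\|f\|_\varphi^2$. Finally, the forms of degree $k$ make up a space of dimension $O(k^{n-1})$.
\end{proof}

\section{Finite singular sets}

In this section $\varphi$ is admissible, $X(I)$ is finite, and $\widehat X\subset\CCC^n\setminus\{0\}$ is the cone over $X(I)$. The proof of the next lemma follows H\"ormander's double complex method~\cite{Ho2}, with a free resolution in place of the Koszul complex.

\begin{lemma}\label{le:chi}
Suppose that $\chi$ is smooth on $\CCC^n\setminus\{0\}$, that $\chi(\zeta z)=\zeta^{-1}\chi(z)$ for $\zeta\in\CCC\setminus\{0\}$, and that $\chi$ is holomorphic on an open cone containing $\widehat X$. Then, for large $k$,
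\[
\dist(\chi f,I_{k-1})\le Ck^{-1/2}\log k\,\|f\|_\varphi,\qquad f\in I_k .
\]
\end{lemma}

\begin{proof}
Let $A_1,A_2,\dots$ be the matrices in a graded free resolution of $\PP^d/I$; thus the columns of $A_1$ generate $I$. For $z\notin\widehat X\cup\{0\}$ the resolution splits locally. Hence $A_q(z)$ has constant rank there, and $\ker A_q(z)$ is the range of $A_{q+1}(z)$. We can therefore choose smooth matrices $B_q(z)$ with $A_qB_qA_q=A_q$. We do so on the sphere and extend the entries by homogeneity.

Put $\alpha_0=\chi f$ and $\alpha_{q+1}=B_{q+1}\db\alpha_q$. For $q\ge1$ the $(0,q)$-form $\alpha_q$ vanishes near $\widehat X$, and we extend it by zero there. We have
\begin{equation}\label{eq:zig}
A_{q+1}\alpha_{q+1}=\db\alpha_q .
\end{equation}
Indeed, $\db\alpha_0=f\db\chi$ takes values in the range of $A_1$, while for $q\ge1$ we obtain inductively $A_q\db\alpha_q=\db\db\alpha_{q-1}=0$. Since $f$ is holomorphic, $\alpha_q=\beta_qf$, where $\beta_q$ does not depend on $f$ and its coefficients are finite sums of smooth homogeneous functions. Thus $|\alpha_q|^2\le C|z|^{-a}|f|^2$ on $\BBB^n$ for a fixed $a$. For large $k$ all the $\alpha_q$ are of class $C^1$ at the origin.

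Put $v_{n+1}=0$ and solve successively, for $q=n,\dots,1$,
\[
\db v_q=\alpha_q-A_{q+1}v_{q+1}.
\]
The right hand side is $\db$-closed by~\eqref{eq:zig} and $A_{q+1}A_{q+2}=0$. We take the minimal solution in Theorem~A, with $\psi=\varphi-q\log\delta_k$ and $w=\delta_k$. It is smooth away from the origin, and
\[
\int|v_q|^2\delta_k^qe^{-\varphi}\le C\int|f|^2|z|^{-a}\delta_k^2e^{-\varphi}+C\int|v_{q+1}|^2\delta_k^{q+1}e^{-\varphi}.
\]
By Lemma~\ref{le:mass}, $\|v_1\|_\varphi^2\le Ck^{-1}\log^2k\,\|f\|_\varphi^2$.

The function $h=\chi f-A_1v_1$ is holomorphic on $\BBB^n$. Near any $z\ne0$ it is the product of $A_1$ with a smooth vector. Taking the holomorphic part of the Taylor series and applying Krull's intersection theorem, we see that the germ of $h$ belongs to $I\OO_z$. The coherent sheaf $(I\OO+h\OO)/I\OO$ is therefore supported at the origin, and so $z^\beta h\in I\OO_0$ whenever $|\beta|$ is large. Consequently the component $h'$ of $h$ of degree $k-1$ belongs to the saturation of $I$. The saturation agrees with $I$ in large degrees, so $h'\in I_{k-1}$. By circular symmetry $\|\chi f-h'\|_\varphi\le\|\chi f-h\|_\varphi\le C\|v_1\|_\varphi$.
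\end{proof}

\begin{proposition}\label{pr:positive}
If $X(I)$ is finite, then $R$ is essentially normal for every admissible~$\varphi$.
\end{proposition}

\begin{proof}
Fix $i$ and $\eps>0$. On the line spanned by a unit vector $a$, the function $\bar z_i/|z|^2$ agrees with the holomorphic function $\bar a_i/\<z,a\>$. Using cutoff functions on $\PPP^{n-1}$ with small supports around the points of $X(I)$, we find $\chi$ as in Lemma~\ref{le:chi} such that $|\chi-\bar z_i/|z|^2|\le\eps/|z|$. Then $|\chi-\bar z_i|\le\eps+(1+\eps)\delta/|z|$ on $\BBB^n$. Lemmas~\ref{le:mass} and~\ref{le:chi} give $\limsup_k\|H_i|I_k\|\le\eps$.
\end{proof}

\section{A Lipschitz domain}

To disprove essential normality we will find elements of $I$ that cannot be written as $\sum z_ig_i$ with $g_i\in I$ of comparable norm. We first do this in a case where the computations are explicit.

The next lemma is of the type of Donaldson's transversality results~\cite{Don}. We give a direct proof, based on a choice of signs due to Bang~\cite{Ba}.

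\begin{lemma}\label{le:pencil}
There is a constant $C_0$ such that for every large $K$ there exist forms $p,q$ of degree $K$ on $\CCC^2$ with $1\le|p|^2+|q|^2\le C_0^2$ on the unit sphere.
\end{lemma}

\begin{proof}
Suppose $\{x_j\}\subset\PPP^1$ has at most $m$ points in each disc of radius $K^{-1/2}$. Choose signs $\eps_j$ that maximize $\sum_{i,j}\eps_i\eps_j\operatorname{Re}\<x_i,x_j\>^K$, and put $g=\sum\eps_j\<\,\cdot\,,x_j\>^K$. Changing one sign shows that $\eps_j\operatorname{Re}g(x_j)\ge1$. Also $|g|\le Cm$ on the sphere, since $|\<x,y\>|^K\le\exp(-K\dist(x,y)^2/2)$ for the angular distance.

Let $p$ be obtained in this way from a maximal $K^{-1/2}$-separated set. For orthonormal bases $x,x'$ of $\CCC^2$ consider $\tilde p(\zeta)=p(x+K^{-1/2}\zeta x')$. These functions satisfy $|\tilde p(\zeta)|\le Ce^{|\zeta|^2/2}$ and $\max_{|\zeta|\le2}|\tilde p|\ge1$. By Jensen's formula they have a bounded number of zeros in $|\zeta|\le2$. We may thus apply the construction to the zeros of $p$, obtaining $q$ with $|q|\le C$ on the sphere and $|q|\ge1$ at those zeros.

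Suppose that $|p(x)|+|q(x)|\to0$ along some sequence of degrees and points. Along a subsequence the functions $\tilde p,\tilde q$ converge locally uniformly. Both limits vanish at $0$, and the first is not identically zero. By Hurwitz's theorem there are zeros of $\tilde p$ tending to $0$; but $|\tilde q|\ge1$ at these points, a contradiction. It remains to multiply $p$ and $q$ by a constant.
\end{proof}

Cauchy's estimate for $\tilde p,\tilde q$ shows that the derivatives of $p$ and $q$ at a unit vector, in the direction orthogonal to it, are $O(\sqrt K)$.

\begin{theorem}\label{th:lip}
There is a balanced domain $\Omega=\{h<1\}\subset\BBB^4$ with the following properties.

(i) Its Minkowski function $h$ is Lipschitz, and $h^2-c|z|^2$ is plurisubharmonic for some $c>0$.

(ii) The unweighted Bergman module of $\Omega$ is $p$-essentially normal for all $p>4$.

(iii) The submodule generated by $z_3^3$ and $z_4^3$ is not essentially normal.
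\end{theorem}

\begin{proof}
Write $z=(x,y)$, with $x\in\CCC^2$ and $y=(u,v)$. Let $M\ge1$ be a constant to be fixed at the end. For $p,q$ as in Lemma~\ref{le:pencil}, put $F=up(x)-vq(x)$, $\eta=(MK)^{-1}$, $D=(6K+14)/5$, and
\[
h_K(z)=\max\Big\{|z|,\ \big(\eta^{-1}|F(z)|\,|z|^{D-K-1}\big)^{1/D}\Big\}.
\]
Then $h_K\to1$ uniformly on $\SSS$ as $K\to\infty$. We take $h=\sup_jh_{K_j}$ for a rapidly increasing sequence $K_j$, with $K_1$ so large that $h^2\le2$ on $\SSS$.

(i) Consider a point of $\SSS$ where $|F|\ge\eta/2$. For large $K$ we have $|x|\ge1/2$ there. The derivatives of $F$ in $y$ are bounded. So is the derivative in the $x$-direction orthogonal to $x$, since it is $O(\sqrt K|y||x|^{K-1})$. The derivative in the direction of $x$ has modulus $K|F|/|x|$. Therefore, if $e^{\psi/2}$ is the second entry in the maximum, then $|\partial\psi|\le CM$ at our point. It follows that the $h_K$ are uniformly Lipschitz.

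Moreover $\partial\psi(z)=1$ by Euler's identity, and $(D-K-1)/D\ge1/6$. The Levi form of $e^\psi$, at a vector $\xi$ whose component orthogonal to $z$ is $\xi'$, is thus at least
\[
e^\psi\big(|\xi'|^2/6+|\partial\psi(\xi)|^2\big)\ge c|\xi|^2,
\]
where $c\le1$ depends only on $M$. Hence each $h_K^2-c|z|^2$ is plurisubharmonic, and so is their continuous supremum.

(ii) For a form $f$ of degree $k$, integration along the radii gives $\int_\Omega|f|^2(1-h^2+1/k)^2\le Ck^{-2}\int_\Omega|f|^2$. By (i), the proof of Proposition~\ref{pr:ambient} then applies, with $\varphi=0$, with $1-h^2$ in place of $\delta$, and with $w=\delta_k/c$.

(iii) In this part the constants do not depend on $M$. Let $I=(u^3,v^3)$ and $K=K_j$. The squared Bergman norm of a form $g$ of degree $k$ is a fixed multiple of $[g]^2/(k+4)$, where
\[
[g]^2=\int_\SSS|g|^2h^{-2k-8}\,d\sigma .
\]
On $\SSS$ write $x=(1-|y|^2)^{1/2}\xi$ with $|\xi|=1$; then $d\sigma$ is a multiple of $(1-|y|^2)\,dy\,d\xi$. For fixed $\xi$ choose unitary coordinates $y_1,y_2$ with $y_1$ proportional to $up(\xi)-vq(\xi)$. If $m=(1-|y|^2)^{K/2}$, then $m|y_1|\le|F|\le C_0m|y_1|$.

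Take $f=(up)^3-(vq)^3\in I_{3K+3}$. It is divisible by $F$, and $|f|\le Cm^3|y_1||y|^2$. Since $h^{-6K-14}\le\min(1,\eta/|F|)^5\le m^{-5}\min(1,\eta/|y_1|)^5$, we get
\begin{equation}\label{eq:lipup}
[f]^2\le C\int_{\CCC^2}e^{-K|y|^2/2}|y|^4|y_1|^2\min(1,\eta/|y_1|)^5\,dy\le C\eta^4K^{-3}.
\end{equation}

Next let $g=a(x)u^3+b(x)v^3$ have degree $3K+2$, and put $E=aq^3+bp^3$. On the set where $|y_1|\le\eta/C_0$ and $|y_2|\le K^{-1/2}$ we have $m\ge c$ and $h_K=1$. If the sequence $K_j$ increases fast enough, we also have there $h_{K_i}=1$ for $i<j$, and $h_{K_i}^{6K+12}\le2$ for $i>j$. For $y_1=0$ the vector $(u,v)$ is proportional to $(q(\xi),p(\xi))$. The mean value inequality in $y_1$, applied to $a(\xi)u^3+b(\xi)v^3$, therefore gives
\begin{equation}\label{eq:liplow}
[g]^2\ge c\,\eta^2K^{-4}\int|E|^2\,d\xi .
\end{equation}
Put $\Delta=|p|^6+|q|^6$ and $s=(a\bar p^3-b\bar q^3)/\Delta$. This is a smooth section of $\OO(-1)$ over $\PPP^1$, and
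\[
\db s=E\,\Delta^{-2}\,\overline{q^3d(p^3)-p^3d(q^3)},\qquad|\db s|\le C\sqrt K|E| .
\]
On $\OO(-1)$ the operator $\db$ is elliptic and injective, so
\begin{equation}\label{eq:lipcauchy}
\int|s|^2\,d\xi\le CK\int|E|^2\,d\xi .
\end{equation}

Suppose now that $f=\sum z_ig_i$ with $g_i\in I_{3K+2}$. Let $g_i'$ be the part of $g_i$ of degree $3$ in $y$. Then $f=x_1g_1'+x_2g_2'$, and $[g_i']\le[g_i]$ because $\Omega$ is invariant under $y\mapsto e^{i\theta}y$. The sections $s_1,s_2$ associated with $g_1',g_2'$ satisfy $x_1s_1+x_2s_2=1$. From \eqref{eq:lipup}--\eqref{eq:lipcauchy} we obtain
\begin{equation}\label{eq:lipratio}
\max_i[g_i]^2\ge c\,\eta^2K^{-5}\ge cM^2[f]^2 .
\end{equation}

On the other hand, $|z|^2\ge h^2/2$ implies that $\sum R_i^*R_i\ge(k+4)/(2k+10)$ on $I_k$. If $R$ were essentially normal, we would have $RR^*\ge1/4$ on $I_k$ for large $k$. Then $(g_i)=R^*(RR^*)^{-1}f$ would be a decomposition of $f$ of norm at most $2\|f\|$. This contradicts~\eqref{eq:lipratio} if $M$ is large enough.
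\end{proof}

\section{Weights on the sphere}

Throughout this section $I\subset\PP^d$ is a graded submodule with $X(I)$ infinite; in particular $n\ge3$. For a positive function $V$ we write $\|g\|_V^2=\int_\SSS|g|^2V^{-1}\,d\sigma$. Our aim is the following statement.

\begin{proposition}\label{pr:key}
There are positive integers $a$ and $L$ such that, for every large integer $K$, one can find a smooth positive function $V$ on $\CCC^n\setminus\{0\}$, numbers $\kappa$ and $N$, and $0\ne f\in I_N$, with the following properties.

(i) $\log V$ is plurisubharmonic, $V(\zeta z)=|\zeta|^\kappa V(z)$, and $1\le V\le K^a$ on $\SSS$.

(ii) $\kappa\ge K$, $N\le aK$, and $2N-\kappa\ge K/2$.

(iii) If $f=\sum_{|\alpha|=L}z^\alpha g_\alpha$ with $g_\alpha\in I_{N-L}$, then $\max_\alpha\|g_\alpha\|_V\ge K\|f\|_V$.
\end{proposition}

The measure $V^{-1}d\sigma$ will be concentrated near a curve of high degree, which follows a curve in $X(I)$ closely except over many small discs. Property (iii) comes from Cauchy's formula and the small total perimeter of these discs, as in the classical Swiss cheese examples of rational approximation.

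We first reduce the algebra to a power of a single function on a surface.

\begin{lemma}\label{le:alg}
There are forms $t,s_1,\dots,s_{n-3}$ of a common degree $\tau$, an integer $\nu\ge1$, a homogeneous $P\in I$, a row $b$ of $d$ forms of a common degree, a form $e$, and a maximal minor $J$ of the Jacobian matrix of $(t,s)$, with the following properties. Here $\sss$ is the ideal $(s_1,\dots,s_{n-3})$, and $\Lambda=dt\wedge ds_1\wedge\dots\wedge ds_{n-3}$.

(i) $Y=\{t=s=0\}\subset\PPP^{n-1}$ is a curve, and $\Lambda$ has finitely many zeros on $Y$.

(ii) The entries of $P$ belong to $(t^\nu)+\sss$.

(iii) $bg\in(t^\nu)+\sss$ for all $g\in I$, and $bP-et^\nu\in\sss$.

(iv) $eJ$ does not vanish identically on $Y$.
\end{lemma}

\begin{proof}
Take an irreducible curve $\Gamma\subset X(I)$. Let $\pp$ be its ideal, and let $\tau$ be at least the degrees of its generators. The local ring $\OO_\Gamma$ of $\PPP^{n-1}$ at the generic point of $\Gamma$ is regular of dimension $n-2$. We regard forms as elements of $\OO_\Gamma$ by dividing them by powers of a linear form outside $\pp$. Let $\Delta$ be a nonzero minor of order $\varrho$ of a matrix of homogeneous generators of $I$.

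Choose $t,s_1,\dots,s_{n-3}$ generic in $\pp_\tau$. By Bertini's theorem their zero sets meet transversally outside $\Gamma$. They also form a regular system of parameters in $\OO_\Gamma$, so that $\Lambda$, and hence some minor $J$, does not vanish identically on $\Gamma$. This proves (i). For a generic choice the leading form of $\Delta$ in these parameters contains a pure power of $t$; thus $\Delta\notin\sss\OO_\Gamma$.

The quotient $\OO'=\OO_\Gamma/\sss\OO_\Gamma$ is a discrete valuation ring with uniformizer $t$. The matrix of generators of $I$ has rank $\varrho$ over $\OO'$, and smaller rank modulo $t$ because $\Gamma\subset X(I)$. By the elementary divisor theorem, $(\OO')^d$ has a basis $e_1,\dots,e_d$ such that the module generated by $I$ has the basis $t^{\nu_1}e_1,\dots,t^{\nu_\varrho}e_\varrho$, with $\nu:=\nu_\varrho\ge1$. Lift $t^\nu e_\varrho$ to $P\in I\OO_\Gamma$, and lift the $\varrho$th coordinate functional to a row $b$ over $\OO_\Gamma$. Then (ii) and (iii) hold over $\OO_\Gamma$, with $e=1$. As $I$ is finitely generated, we can clear all denominators by multiplying $P$ and $b$ by forms outside $\pp$. This replaces $e$ by a form outside $\pp$, and (iv) follows.
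\end{proof}

Fix a linear form $\ell$ whose zero set meets $Y$ transversally, in points $y_0,\dots,y_l$ at which $\Lambda\ne0$, and with $(eJ)(y_0)\ne0$. Let $Y_0\subset Y$ be the finite set where $|\ell||\Lambda|=0$. By the \L ojasiewicz inequality~\cite[Section~2.6]{BCR}, for some $\beta>0$,
\begin{equation}\label{eq:loj}
|t|+|s|\ge c\dist(\cdot,Y)^\beta\ \text{ on }\PPP^{n-1},\qquad|\ell||\Lambda|\ge c\dist(\cdot,Y_0)^\beta\ \text{ on }Y.
\end{equation}

Let $p$ and $q$ be independent standard complex Gaussian vectors in the spaces of forms of degrees $K$ and $2K+\tau$, with respect to the norm of the multishift space, $\|z^\alpha\|^2=\alpha!/|\alpha|!$. If $z,v$ are orthonormal vectors, then $p(z)$, $q(z)$ and $K^{-1/2}\partial_vp(z)$ are independent standard complex Gaussian variables.

\begin{lemma}\label{le:random}
There is $a_0$ such that, with probability tending to $1$ as $K\to\infty$, we have $|p|,|q|\le K^n$ on $\SSS$ and
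\begin{equation}\label{eq:trans}
|p|+|q|\,|\ell|\,|dp\wedge\Lambda|\ge K^{-a_0}\quad\text{on }Y .
\end{equation}
\end{lemma}

\begin{proof}
The expected squared norms of $p$ and $q$ are $O(K^{n-1})$, and the norm dominates the supremum on $\SSS$. This gives the first assertion. By Cauchy's estimates, the functions $|p|$, $|q|$ and $|dp\wedge\Lambda|$ then have Lipschitz constants at most $K^{n+3}$ on $\PPP^{n-1}$.

With probability tending to $1$ we have $|p|\ge1/K$ on $Y_0$, and hence $|p|\ge1/(2K)$ within distance $K^{-n-5}$ of $Y_0$. On the remaining part $Y'$ of $Y$, \eqref{eq:loj} gives $|\ell|,|\Lambda|\ge K^{-a_1}$ for some $a_1>0$. For $z\in Y'$ let $v\perp z$ be a unit vector tangent to the cone over $Y$. Then $|dp\wedge\Lambda|\ge|\Lambda||\partial_vp|$ at $z$. The event
\[
|p(z)|\le\eta\quad\text{and}\quad\min(|q(z)|,|\partial_vp(z)|)\le\eta
\]
has probability at most $2\eta^4$. Take $\eta=K^{-n-5-a_1}$, and a net in $Y'$ of mesh $\eta K^{-n-4-a_1}=K\eta^2$. Since $Y$ is a smooth image of a compact real surface, the net can be chosen with $O(K^{-2}\eta^{-4})$ points. With probability $1-O(K^{-2})$ the event occurs at none of them. By the Lipschitz bounds, at every point of $Y'$ we then have either $|p|\ge\eta/2$, or both $|q|\ge\eta/2$ and $|dp\wedge\Lambda|\ge\eta K^{-a_1}/2$.
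\end{proof}

Let $\gamma$ be a large constant, to be fixed at the end of the section. Put
\[
r=K^{-\gamma},\qquad\lambda=r^3,\qquad\eps=\lambda^{4\nu+6},\qquad F=tp^2-\lambda q,
\]
and define
\begin{equation}\label{eq:Vf}
V=\Big(|z|^{4K+2\tau}+\frac{|F|^2}{\eps^2}\Big)^{5/4}\prod_{i=1}^{n-3}\Big(|z|^{2\tau}+\frac{|s_i|^2}{\eps^2}\Big)^{5/4},\qquad f=Jp^{2\nu+1}P .
\end{equation}

\begin{lemma}\label{le:upper}
We have $\EEE\|f\|_V^2\le C\lambda^{2\nu}\eps^{2(n-2)}\log(1/\lambda)$.
\end{lemma}

\begin{proof}
On $\SSS$ we have $V^{-1}=W(F)\prod W(s_i)$, where $W(\zeta)=(1+|\zeta|^2/\eps^2)^{-5/4}$. Note that $\int_\CCC W=4\pi\eps^2$ and $|\zeta|^2W(\zeta)\le\eps^{5/2}|\zeta|^{-1/2}$. By Lemma~\ref{le:alg}~(ii),
\[
|f|^2\le C|J|^2\big(|tp^2|^{2\nu}|p|^2+|s|^2|p|^{4\nu+2}\big).
\]
Fix $z\in\SSS$. If $|F|\le\lambda$, then $|q|^2\ge|tp^2|^2/(2\lambda^2)-1$. Averaging first in $q$, we therefore find
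\[
\EEE_qW(F)\le C\frac{\eps^2}{\lambda^2}\exp\Big(-\frac{|tp^2|^2}{2\lambda^2}\Big)+\Big(\frac\eps\lambda\Big)^{5/2}.
\]
Now use $x^{\nu}e^{-x/2}\le Ce^{-x/4}$, with $x=|tp^2|^2/\lambda^2$, together with
\[
\EEE\Big(|p|^2\exp\Big(-\frac{|t|^2|p|^4}{4\lambda^2}\Big)\Big)\le\min\Big(1,\frac{2\lambda^2}{|t|^2}\Big).
\]
It follows that
\begin{equation}\label{eq:point}
\EEE\big(|f|^2W(F)\big)\le C|J|^2\Big(\frac{\eps^2\lambda^{2\nu}}{\lambda^2+|t|^2}+\frac{\eps^2|s|^2}{\lambda^2}+\Big(\frac\eps\lambda\Big)^{5/2}\Big).
\end{equation}

If $h\ge0$ is a function on $\CCC^{n-2}$ that decreases in the modulus of each variable, then
\[
\int_\SSS h(t,s)|J|^2\,d\sigma\le C\int_{\BBB^n}h(t,s)|J|^2\le C\int_{|\zeta|\le C}h(\zeta).
\]
The first inequality follows from monotonicity along the radii. The second is the change of variables with Jacobian $J$, the two remaining coordinates being fixed; where $J\ne0$ it is at most $\tau^{n-2}$ to one, by B\'ezout's theorem. Multiply~\eqref{eq:point} by $\prod W(s_i)$, replace $|s_i|^2W(s_i)$ by its majorant, and apply this inequality. We obtain
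\[
\EEE\|f\|_V^2\le C\eps^{2(n-2)}\big(\lambda^{2\nu}\log(1/\lambda)+\eps^{1/2}\lambda^{-2}+\eps^{1/2}\lambda^{-5/2}\big).
\]
Since $\eps^{1/2}=\lambda^{2\nu+3}$, the lemma is proved.
\end{proof}

In the rest of the section, $x\lesssim y$ means that $x\le K^Ay$ for all large $K$, \emph{with an exponent $A$ that does not depend on $\gamma$}. How large $K$ has to be may depend on $\gamma$. Thus, once $\gamma$ is large enough, a quantity that is $\lesssim r$ is negligible compared with one that is $\gtrsim1$.

The set $\{s=0\}$ is a surface, and $t$ vanishes on none of its components. Almost surely the same is true of $F$, and then
\[
\CC=\{F=s=0\}\subset\PPP^{n-1}
\]
is a curve of degree $O(K)$. By Lemma~\ref{le:upper} and Markov's inequality, we can fix $p$ and $q$ for which this holds, the conclusions of Lemma~\ref{le:random} hold, and
\begin{equation}\label{eq:upper}
\|f\|_V\lesssim\lambda^\nu\eps^{n-2}.
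\end{equation}

Put
\[
U=\{z\in\CC:|t|\le2r\},\qquad U'=\{z\in\CC:r\le|t|\le2r\}.
\]
By~\eqref{eq:loj}, $U$ lies within distance $Cr^{1/\beta}$ of $Y$. So for large $\gamma$ inequality~\eqref{eq:trans} holds on $U$, with half the constant. In particular $p$ has no zeros on $U$, since on $\CC$ the equality $p=0$ implies $q=0$. On $U'$ we have $|p|^2=\lambda|q|/|t|$, and thus $|p|\lesssim r$. It follows from~\eqref{eq:trans} that
\begin{equation}\label{eq:collar}
|q|,\ |\ell|,\ |dp\wedge\Lambda|\gtrsim1,\qquad r\lesssim|p|\lesssim r\qquad\text{on }U'.
\end{equation}

\begin{lemma}\label{le:collar}
We have $\area(U')\lesssim r^2$. Every homogeneous $g\in\PP^d$ with $\deg g\le\deg f$ satisfies
\[
|g|\lesssim r\,\eps^{-(n-2)}\|g\|_V\quad\text{on }U'.
\]
\end{lemma}

\begin{proof}
Fix $z\in U'$. We work in the ball $B$ of radius $1/K$ about $z$ in the affine chart $z+z^\perp$. On $B$ the forms $p,q$ and their first two derivatives are $\lesssim1$. Consider $\Phi=(p,t,s):B\to\CCC^{n-1}$. By Euler's identity the radial derivatives of $p,t,s$ at $z$ are $\lesssim r$. Hence~\eqref{eq:collar} shows that the Jacobian of $\Phi$ at $z$ has modulus $\gtrsim1$. By the inverse function theorem, $\Phi$ has a holomorphic inverse with values in $B$ and derivative $\lesssim1$, defined on a ball of radius $\gtrsim1$ about $\Phi(z)$.

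This ball contains $0$, since $|\Phi(z)|\lesssim r$. Therefore $z$ is at distance $\lesssim r$ from a zero of $p$ on $Y$. There are $O(K)$ such zeros, because $p$ does not vanish at the points $y_i$, and so not on any component of $Y$. The part of a curve of degree $D$ in a ball of radius $\rho$ has area at most $CD\rho^2$. This proves the first assertion.

Use now $(p,t,s)$ as coordinates; then $q$ has gradient $\lesssim1$. Let $p_0,t_0,q_0$ be the values at $z$. Let $\Pi$ be the polydisc of points $(p,\zeta,s)$ with $|p-p_0|<|p_0|/100$, $|\zeta|<\eps$ and $|s_i|<\eps$. For such a point write
\[
F-\zeta=p^2(t-t_0)+\big[t_0(p^2-p_0^2)-\lambda(q-q_0)-\zeta\big].
\]
On the circle $|t-t_0|=r/2$ the first term has modulus at least $0.4\,r|p_0|^2$. In the bracket, the first summand is at most $0.1\,r|p_0|^2$ and the others are $\lesssim r^4$. By~\eqref{eq:collar} and Rouch\'e's theorem, the equation $F=\zeta$ has a unique, simple, solution $t$ inside the circle.

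We obtain a holomorphic map $\Psi:\Pi\to B$, inverse to $(p,F,s)$, that sends the center of $\Pi$ to $z$. The Jacobian of $(p,F,s)$ is that of $\Phi$ multiplied by $p^2-\lambda\partial_tq$, so it is $\lesssim r^2$ on $\Psi(\Pi)$. Also $V\le C$ on $\Psi(\Pi)$, and the powers of the Euclidean norm with exponents $O(K)$ are bounded on $B$. The mean value inequality gives
\[
r^2\eps^{2(n-2)}|g(z)|^2\lesssim\int_\Pi|g\circ\Psi|^2\lesssim r^4\int_{\Psi(\Pi)}|g|^2\lesssim r^4\|g\|_V^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:key}]
Take $V$ and $f$ from~\eqref{eq:Vf}. Then $\kappa=5K+O(1)$ and $N=(2\nu+1)K+O(1)$, with $\nu\ge1$. Thus (i) and (ii) hold for any fixed $\gamma$, and it remains to prove (iii).

We first find the points of $U$ at which $\ell=0$. On the hyperplane $\ell=0$ the functions $(t,s)$ are coordinates in a fixed neighborhood of each $y_i$, and $|t|+|s|$ is bounded below outside these neighborhoods. On the disc $s=0$, $|t|\le3r$ about $y_i$ we have $|p|\gtrsim1$, by~\eqref{eq:trans}. The equation $F=0$ reads there $t=\lambda q/p^2$, and its right hand side is $\lesssim r^3$. By Rouch\'e's theorem it has exactly one solution $x_i$, which is simple and satisfies $|t|<r$. So $\CC$ meets $\ell=0$ inside $U$ exactly at $x_0,\dots,x_l$, and it does so transversally. Moreover $x_i\to y_i$ as $K\to\infty$.

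Choose a product $Q$ of $l$ linear forms, with $|Q|\le1$ on $\SSS$, which vanishes at $x_1,\dots,x_l$ and satisfies $|Q(x_0)|\ge c$. Put $\ell'=\<\,\cdot\,,x_0\>$ and
\[
L=\deg e+\deg J+l+1 .
\]

Let $g\in I_{N-L}$. By Lemma~\ref{le:alg}~(iii) there is a form $G$ with $bg-t^\nu G\in\sss$; its degree is $(2\nu+1)K-l-1$. Hence
\[
u=\frac{QG}{p^{2\nu+1}}
\]
is homogeneous of degree $-1$, and $\omega=u\,(\ell'd\ell-\ell\,d\ell')/\ell$ is a rational $1$-form on $\PPP^{n-1}$. Its restriction to $U$ has at most one pole, which is simple and located at $x_0$, with residue $u(x_0)$. On $U'$ we have $G=bg/t^\nu$, so~\eqref{eq:collar} and Lemma~\ref{le:collar} give
\[
|\omega|\lesssim r^{-\nu}r^{-2\nu-1}|g|\lesssim\lambda^{-\nu}\eps^{-(n-2)}\|g\|_V\quad\text{on }U'.
\]
Let $\psi$ be a smooth function on $\PPP^{n-1}$, equal to $1$ where $|t|\le r$ and to $0$ where $|t|\ge2r$, with $|d\psi|\le C/r$. Stokes' theorem on the normalization of $\CC$ yields
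\begin{equation}\label{eq:residue}
2\pi|u(x_0)|=\Big|\int_{\CC}\db\psi\wedge\omega\Big|\le\frac Cr\area(U')\sup_{U'}|\omega|\lesssim r\,\lambda^{-\nu}\eps^{-(n-2)}\|g\|_V .
\end{equation}

Suppose now that $f=\sum z^\alpha g_\alpha$ as in (iii), and let $G_\alpha,u_\alpha$ correspond to $g_\alpha$. Applying $b$ and cancelling $t^\nu$, we get $eJp^{2\nu+1}=\sum z^\alpha G_\alpha$ on the surface $s=0$. Thus
\[
(QeJ)(x_0)=\sum_\alpha x_0^\alpha u_\alpha(x_0).
\]
The left hand side has modulus at least $c$. By~\eqref{eq:upper} and~\eqref{eq:residue},
\[
\|f\|_V\lesssim\lambda^\nu\eps^{n-2}\lesssim r\max_\alpha\|g_\alpha\|_V .
\]
Since $r=K^{-\gamma}$ and the implied exponent does not depend on $\gamma$, we obtain (iii) by fixing $\gamma$ large enough.
\end{proof}

\section{General submodules}

We now combine the weights of the previous section into a single one, by letting them act in thinner and thinner shells.

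\begin{proposition}\label{pr:negative}
If $X(I)$ is infinite, there is an admissible $\varphi$ for which the subspace $z_1\MM+\dots+z_n\MM$ of $\HH_\varphi\otimes\CCC^d$ is not closed.
\end{proposition}

\begin{proof}
Take integers $K_j$ with $K_1$ large and $K_{j+1}\ge e^{K_j}$, and let $V_j,\kappa_j,N_j,f_j$ be given by Proposition~\ref{pr:key}. Let $m$ be a smooth convex function with $m(x)=0$ for $x\le-1$ and $m(x)=x$ for $x\ge1$; then $0\le m(x)-\max(x,0)\le1$. Define
\[
\varphi_j=m(\log V_j),\qquad\varphi=\sum_j\varphi_j .
\]
Each $\varphi_j$ is smooth, circular and plurisubharmonic, and $0\le\varphi_j\le a\log K_j+1$ on $\BBB^n$. Hence $\sum_{i<j}\varphi_i\le\log K_j$. If $\varphi_j(z)\ne0$, then $|z|^{K_j}K_j^a\ge1/e$, and so $\delta(z)\le K_j^{-1/2}$. The sum is therefore locally finite. If $j$ is the last index with $\varphi_j(z)\ne0$, then $\varphi(z)\le C\log K_j\le2C\log(1/\delta(z))$. Thus $\varphi$ is admissible.

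Since $e^{-\varphi}\le V_j^{-1}$, polar coordinates and Proposition~\ref{pr:key}~(ii) give
\[
\|f_j\|_\varphi^2\le\frac{C}{2N_j+2n-\kappa_j}\|f_j\|_{V_j}^2\le\frac C{K_j}\|f_j\|_{V_j}^2 .
\]
On the ball $\delta>K_{j+1}^{-1/2}$ the functions $\varphi_i$, $i>j$, vanish, and so $e^{-\varphi(z)}\ge(eK_jV_j(z/|z|))^{-1}$. The radius of this ball, raised to the power $2N_j+2n$, is at least $1/2$. Consequently
\[
\|g\|_\varphi^2\ge cK_j^{-2}\|g\|_{V_j}^2,\qquad g\in I_{N_j-L}.
\]
By Proposition~\ref{pr:key}~(iii), every decomposition $f_j=\sum_{|\alpha|=L}z^\alpha g_\alpha$ with $g_\alpha\in I_{N_j-L}$ satisfies
\begin{equation}\label{eq:final}
\max_\alpha\|g_\alpha\|_\varphi^2\ge cK_j\|f_j\|_\varphi^2 .
\end{equation}

Suppose that the row operator $R$ has closed range. The range contains $I_k$ for all large $k$. By the open mapping theorem, and passing to homogeneous components, every $f\in I_k$ is then $\sum z_ig_i$ with $g_i\in I_{k-1}$ and $\|g_i\|_\varphi\le C\|f\|_\varphi$. Iterating this $L$ times contradicts~\eqref{eq:final}.
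\end{proof}

Propositions~\ref{pr:ambient}, \ref{pr:positive} and~\ref{pr:negative} together yield our main result.

\begin{theorem}\label{th:main}
Let $I\subset\PP^d$ be a graded submodule. For admissible $\varphi$, let $R$ and $T$ be the multicontractions induced on the closure of $I$ in $\HH_\varphi\otimes\CCC^d$ and on the quotient. The following are equivalent.

(i) $X(I)$ is finite.

(ii) $R$ is essentially normal for every admissible $\varphi$.

(iii) $T$ is essentially normal for every admissible $\varphi$.

(iv) $T$ is Fredholm for every admissible $\varphi$.

(v) $R$ is Fredholm for every admissible $\varphi$.

(vi) The row operator $R$ has closed range for every admissible $\varphi$.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Proposition~\ref{pr:positive}. Put $B_i=P_\MM Z_i|\MM^\perp$. The compression of $[Z_i^*,Z_i]$ to $\MM$ is $[R_i^*,R_i]-B_iB_i^*$. So (ii) and Proposition~\ref{pr:ambient} imply that every $B_i$ is compact, and (iii) follows.

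The operator $\1-\sum T_iT_i^*$ is the compression of $\1-\sum Z_iZ_i^*$, which is compact. If (iii) holds, the image of $T$ in the Calkin algebra is thus a normal tuple with spectrum in $\SSS$, and this gives (iv). For the same reason $Z$ is Fredholm. Hence (iv)$\Rightarrow$(v), by the long exact sequence of Koszul homology. Finally (v)$\Rightarrow$(vi) is clear, and (vi)$\Rightarrow$(i) is Proposition~\ref{pr:negative}.
\end{proof}

\begin{corollary}
(i) A nonzero homogeneous ideal is essentially normal for all admissible weights iff its zero set in $\CCC^n$ has dimension at most one.

(ii) All graded submodules are essentially normal for all admissible weights if $n=2$, but not if $n\ge3$.
\end{corollary}

\begin{remark}
The row operator $R$ is the direct sum of a unitary operator and $-\theta_R(0)$, where $\theta_R$ is the characteristic function. So (vi) says that $\theta_R(0)$ has closed range. By the formula of~\cite{BT} for the action of automorphisms, a failure of this property can be moved to any point of the ball.
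\end{remark}

The simplest instance of Theorem~\ref{th:main} is $n=3$ and $I=(z_3)$. The quotient is then a pure, graded and cyclic commuting pair $T$. By Proposition~\ref{pr:ambient}, $\1-T_1T_1^*-T_2T_2^*$ belongs to $\Sch_p$ for every $p>2$. Yet, for a suitable weight, $T$ is not Fredholm. Thus \emph{the finite rank hypothesis in the Arveson--Douglas theorem cannot be replaced by this Schatten class condition, even for the restriction of a Bergman space to a hyperplane}.

\end{document}
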